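\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bV}{\mathbb V}
\newcommand{\bM}{\mathbb M}
\newcommand{\bH}{\mathbb H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nilp}{nilp}

\begin{document}

\title{A connectivity theorem for Lagrangian fibrations and Nagai's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
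We prove a connectivity theorem of Nori type for the very general Lagrangian fibration of a hyper-K\"ahler manifold with $b_2\ge 5$. Over a dense open subset of the base, and after any \'etale base change, the $s$-th cohomology of the base with coefficients in the cohomology of the fibers satisfies a sharp bound on its Hodge filtration. In particular its pure part has level at most $2s$. Over the whole base, this bound is a form of Nagai's conjecture on Type II degenerations. We extend it to the whole base for $s\le 2$ when the fibers are integral in codimension two. For such deformation classes, Nagai's conjecture follows in dimension at most $20$, and in degree at most $12$ in every dimension.
\end{abstract}
\maketitle

\section*{Introduction}

All hyper-K\"ahler manifolds below are compact and irreducible, of dimension $2n\ge4$. For a projective one-parameter degeneration of such manifolds, let $N_d$ be the logarithm of the unipotent part of the monodromy on $H^d$, and let $\nilp(N_d)$ be the least $\nu$ with $N_d^\nu=0$. This paper is motivated by the following conjecture.

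\begin{conjecture}[Nagai \cite{Nagai}]\label{conj}
For $k\le n$ one has $\nilp(N_{2k})=k(\nilp(N_2)-1)+1$.
\end{conjecture}

Koll\'ar, Laza, Sacc\`a and Voisin \cite{KLSV} proved it in Types I and III. In Type II, where $\nilp(N_2)=2$, they obtained $k+1\le \nilp(N_{2k})\le 2k-1$ for $2\le k\le n-1$. Green, Kim, Laza and Robles \cite{GKLR} translated the conjecture into a bound on the weights of the Looijenga--Lunts--Verbitsky (LLV) algebra, and verified it for the known deformation types. See also Huybrechts--Mauri \cite{HM}. Mauri \cite{Mauri} reformulated it in terms of a Lagrangian fibration. Call \emph{level} of a Hodge structure the maximum of $|p-q|$ over its Hodge types. The reformulation then says that the part of the cohomology of degree $s$ along the base has level at most $2s$.

A Type II degeneration forces $b_2\ge5$. By the SYZ theorem \cite{EM,OA1} and the theorem on the base \cite{OA2}, every deformation class with $b_2\geq5$ contains a projective manifold with a Lagrangian fibration $f:X\to\bP^n$. We call $f$ \emph{very general} if it is very general among its deformations preserving a polarization. Our main result is that the predicted bound holds at the generic point of the base, in a form which survives base change.

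\begin{theo}\label{theo1}
Let $f:X\to\bP^n$ be a very general Lagrangian fibration, with $b_2(X)\ge5$. There is a dense Zariski open set $U_0\subset\bP^n$, over which $f$ is smooth, such that for every \'etale morphism of varieties $U'\to U_0$,
$$F^pH^s(U',R^kf_*\bC)=0\qquad\text{whenever } 2p>k+3s .$$
In particular, the pure Hodge structure $W_{k+s}H^s(U',R^kf_*\bQ)$ has level at most $2s$.
\end{theo}

\begin{rema}
The bound is attained by the power $\sigma^s$ of the symplectic form, for $k=s\le n$. For an arbitrary family of abelian varieties the level can be as large as $k+s$. The statement concerns all finite covers of open subsets of the base, so even for the known deformation types it is not a consequence of the description of $H^*(X)$ in \cite{GKLR}.
\end{rema}

To pass from the generic point to the whole base, one has to control the classes supported over proper subvarieties. We do this in low degree, under the following condition on $f$:
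\begin{equation}\tag{$*$}
\text{the fibers of $f$ are integral outside a closed subset of $\bP^n$ of codimension at least $3$.}
\end{equation}

\begin{theo}\label{theo2}
Let $f$ be as in Theorem \ref{theo1}. Then $\IH^s(\bP^n,R^kf_*\bQ|_{U_0})$ has level at most $2s$ for $s\le1$ and all $k$. If $f$ satisfies $(*)$, the same holds for $s=2$.
\end{theo}

\begin{theo}\label{theo3}
Consider a projective Type II degeneration of hyper-K\"ahler manifolds whose deformation class contains a projective Lagrangian fibration satisfying $(*)$. Then
$$k+1\le \nilp(N_{2k})\le\max(k+1,\,2k-5)\qquad(k\le n).$$
In particular Conjecture \ref{conj} holds in degrees $2k\le12$. If $2n\le20$, it holds in all degrees.
\end{theo}

We do not prove Conjecture \ref{conj} in general. What Theorem \ref{theo1} shows unconditionally is that a counterexample must come from classes which die on the generic fiber of $f$ (Corollary \ref{corogeneric}).

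The proof of Theorem \ref{theo1} follows the infinitesimal method of Green, Voisin and Nori \cite{Nori}, which reduces it to the exactness of certain Koszul complexes. Shen and Yin \cite{SY2} described these complexes in terms of the Donagi--Markman cubic \cite{DM}; see also Schnell \cite{Schnell}. The key point is that they are exact in precisely the required range as soon as the cubic is nonsingular. We prove this in Appendix \ref{app}, by a Laplacian computation in the manner of Kostant \cite{Kostant}, with a metric chosen as in Kempf--Ness \cite{KN}.

Section \ref{sec1} collects what we need on very general fibrations. In Section \ref{sec2} we deduce the nonsingularity of the cubic from the Ax--Schanuel theorem and prove Theorem \ref{theo1}. Section \ref{sec3} treats the classes supported on divisors, and Section \ref{sec4} contains the application to degenerations.

\section{Very general Lagrangian fibrations}\label{sec1}

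Let $f:X\to B=\bP^n$ be very general, with $b_2\ge5$. Let $q$ be the Beauville--Bogomolov form and $\beta=f^*c_1(\mathcal O(1))$. Then $\mathrm{NS}(X)_\bQ$ is spanned by $\beta$ and an isotropic class $\eta$ with $q(\beta,\eta)>0$. Its orthogonal complement $T$ has dimension at least $3$ and Hodge group $\mathrm{SO}(T)$. Hence $T$ is simple, and its Hodge endomorphisms are scalars.

Let $D\subset B$ be the discriminant, $U=B\setminus D$ and $\bV=R^1f_*\bQ|_U$. We write $\psi$ for the polarization of $\bV$, and $F^1\subset\mathcal V=\bV\otimes\mathcal O_U$ for the Hodge bundle.

\subsection{The LLV weights}
The LLV algebra \cite{LL,Verbitsky} is $\mathfrak g=\mathfrak{so}(\widetilde H)$, where $\widetilde H$ is the orthogonal sum of $H^2(X,\bQ)$ and a hyperbolic plane. It acts on $H^*(X,\bQ)$. Let $h_0,h_1,h_2\in\mathfrak g_\bC$ have eigenvalues $\pm1$ on the added plane, on $\langle\sigma,\bar\sigma\rangle$ and on $\langle\beta,\eta\rangle$ respectively, and vanish on the orthogonal complements. We choose the signs so that $h_0=(p+q)/2-n$ and $h_1=(p-q)/2$ on $H^{p,q}(X)$, and $h_2(\beta)=\beta$.

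Write $H(\lambda_0,\lambda_1,\lambda_2)\subset H^*(X,\bC)$ for the joint eigenspaces. Since $\dim\widetilde H\ge7$, every signed permutation of the $h_i$ is induced by an element of $\mathrm{SO}(\widetilde H_\bC)$. Therefore
\begin{equation}\label{weyl}
\dim H(\lambda_0,\lambda_1,\lambda_2)\text{ is invariant under signed permutations of the $\lambda_i$.}
\end{equation}
Since $h_1\in\mathfrak{so}(T)_\bC$, the Lie algebra of the Hodge group of $H^*(X,\bQ)$ is $\mathfrak{so}(T)$.

Write the decomposition theorem as $Rf_*\bQ\cong\bigoplus_kP_k[-k]$, where $P_k[n]$ is perverse and $P_k|_U=\bigwedge^k\bV$. Shen and Yin \cite[Prop.~1.1 and \S3]{SY1} showed that $h_0$ and $h_2$ split the perverse filtration. In our indexing,
\begin{equation}\label{perv}
\bH^s(B,P_k)^{p,q}\cong H\Bigl(\tfrac{s+k}2-n,\ \tfrac{p-q}2,\ \tfrac{s-k}2\Bigr)\qquad(p+q=s+k).
\end{equation}
In particular $\bH^1(B,P_1)\cong T$. Summands with proper support contribute only divisor classes to $H^2(X)$, so $\IH^1(B,\bV)\cong T$.

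By the support theorem for Lagrangian fibrations \cite{dCKS}, which extends that of Ng\^o, the general fiber over any support different from $B$ is reducible. A summand of $P_k$ whose support has codimension $c$ contributes to $\bH^s$ only for $s\ge c$. So if $f$ satisfies $(*)$, then
\begin{equation}\label{nosupp}
\bH^s(B,P_k)=\IH^s(B,\textstyle\bigwedge^k\bV)\qquad(s\le2).
\end{equation}

\subsection{Monodromy}
As $X$ has Picard number two, the general singular fibers are reduced, of type I, II, III or IV, by Kim--Oguiso--Shinder \cite[Cor.~1.2]{KOS}. The monodromy $g$ of $\bV$ around a component of $D$ is then of one of two kinds (see \cite[Lemma 2.2]{FWZ}):
\begin{equation}\label{local}
\text{$g$ is unipotent and $\rk(g-1)=1$,\quad or\quad $g$ has order $3$, $4$ or $6$ and $\rk(g-1)=2$.}
\end{equation}
In neither case is $-1$ an eigenvalue. These elements generate the monodromy group, since $B$ is simply connected.

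For $b_2\ge7$ the next proposition is due to Varvak \cite{Varvak}. The last step of the proof is taken from Fu--Wang--Zheng \cite[Prop.~2.4]{FWZ}.

\begin{prop}\label{generic}
The period map of $\bV$ is generically finite, and the very general fiber of $\bV$ has Mumford--Tate group $\GSp_{2n}$.
\end{prop}
\begin{proof}
The restriction of $H^2(X,\bQ)$ to a smooth fiber has rank one: it kills $\beta$, and it kills $T$ because it kills $\sigma$. By the global invariant cycle theorem, $H^0(U,\bigwedge^2\bV)$ is a line. So $\bV$ is a simple variation of Hodge structure, and its monodromy is nontrivial.

Suppose that $\bV$ is isotrivial. Its monodromy group is then finite and acts by Hodge automorphisms of a fiber $\bV_b$. The center $K$ of $\mathrm{End}_{\rm Hdg}(\bV_b)$ therefore acts on $\bV$. As $\bV$ is simple, $K$ is a field and $\bV_b$ is isotypic. By \eqref{local}, $\mathrm{Im}(g-1)$ is a sub-Hodge structure of rank two with an automorphism of order $3$, $4$ or $6$. Hence $K$ is imaginary quadratic. But $K$ acts on $\IH^1(B,\bV)\cong T$, a contradiction.

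Thus $\bV$ is not isotrivial, and its period map is generically finite by Bakker \cite{Bakker}. By Varvak \cite{Varvak}, the very general fiber of a non-isotrivial Lagrangian fibration is isogenous to a product of $r$ pairwise non-isogenous Hodge-generic abelian varieties of the same dimension. The monodromy group normalizes the generic Mumford--Tate group. So it permutes the corresponding summands of $\bV_b$, and it does so transitively because $\bV$ is simple.

If $r>1$, some $g$ as in \eqref{local} cyclically permutes $a\ge2$ summands, each of dimension $d\ge2$. Then $(a-1)d\le\rk(g-1)\le2$, so $a=d=2$. Thus $g$ exchanges two summands and fixes a nonzero vector $v_1+v_2$ of their sum. It sends $v_1-v_2$ to its opposite, contradicting \eqref{local}. Hence $r=1$.
\end{proof}

\section{The Donagi--Markman cubic and Proof of Theorem \ref{theo1}}\label{sec2}

Contraction with the symplectic form gives an isomorphism $T_U\to F^1$, which we also denote by $\sigma$. It is closed as a $\mathcal V$-valued one-form. It follows \cite{DM} that
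$$c(w,u,v)=\psi\bigl(\nabla_w\sigma(u),\sigma(v)\bigr)$$
is a symmetric trilinear form on $T_U$. We say that $c_b$ is \emph{nonsingular} if $c_b(\,\cdot\,,u,u)=0$ implies $u=0$. This is a Zariski open condition on $b\in U$.

\begin{prop}\label{cubic}
For general $b\in U$, the cubic $c_b$ is nonsingular.
\end{prop}

We use the Ax--Schanuel theorem of Mok--Pila--Tsimerman \cite[Thm.~1.1]{MPT} in the following form. Let $\mathcal A$ be a quotient of Siegel space by a torsion-free arithmetic group, and let $\check{\mathcal D}$ be the Lagrangian Grassmannian. Let $W\subset\check{\mathcal D}\times\mathcal A$ be an irreducible algebraic subvariety. Suppose that a component of the intersection of $W$ with the graph of the uniformization has dimension greater than $\dim W-\dim\mathcal A$. Then its image in $\mathcal A$ lies in a proper weakly special subvariety.

\begin{proof}
Assume the contrary. Then $\{(b,u)\in T_U: u\ne0,\ c_b(\,\cdot\,,u,u)=0\}$ has an irreducible component $Y$ dominating $U$. As $Y$ is invariant under scaling, $\dim Y\ge n+1$.

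Trivialize $\bV_\bC$, with fiber $V$, over a ball $O\subset U$. Define $\Phi:T_O\to V$ by $\Phi(b,u)=\sigma_b(u)$. Let $\lambda=\psi(dx,x)$ be the Liouville form on $V$, so that $d\lambda$ is symplectic. As $F^1$ is isotropic, the value of $\Phi^*\lambda$ on a tangent vector at $(b,u)$ lying over $w\in T_bU$ is $c_b(w,u,u)$. So $\Phi^*\lambda$, and with it $\Phi^*d\lambda$, vanishes on the smooth locus of $Y$. Hence $\Phi|_Y$ has rank at most $n$.

Choose a smooth point $(b,u)\in Y$ near which this rank is constant, such that $\bV_b$ is Hodge-generic and the period map is an immersion at $b$. By Proposition \ref{generic}, this excludes only countably many nowhere dense analytic subsets. The fiber of $\Phi|_Y$ through $(b,u)$ has positive dimension and projects injectively to $O$. Thus there is a nonconstant holomorphic arc through $b$ along which the fixed vector $x=\sigma_b(u)\neq0$ lies in $F^1$.

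After a finite \'etale cover of $U$, the period map takes values in some $\mathcal A$ as above. Let $Z$ be the closure of its image, which has dimension $n$. Let $\check{\mathcal D}_x\subset\check{\mathcal D}$ be the variety of Lagrangians containing $x$, which has codimension $n$. Then $W=\check{\mathcal D}_x\times Z$ has dimension $\dim\mathcal A$. The arc gives a positive-dimensional component of its intersection with the graph. So a Hodge-generic point of $\mathcal A$ lies on a proper weakly special subvariety of positive dimension. This is impossible, since the adjoint group of $\GSp_{2n}$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $U_0\subset U$ be a nonempty affine open set on which $c$ is nonsingular. Filter the de Rham complex $\DR$ of $\bigwedge^k\mathcal V$ as usual, and identify $F^1$ with $T_U$ and $\mathcal V/F^1$ with $\Omega^1_U$. The term of degree $t$ of $\Gr^p_F\DR$ is
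$$\Omega_U^t\otimes\textstyle\bigwedge^aT_U\otimes\Omega_U^{k-a},\qquad a=p-t.$$
In a basis of $T_bU$, the differential is the sum over $i,j,l$ of $c_{ijl}$ times the following operator: multiply the first factor by the $i$-th covector, contract the second with the $j$-th, and multiply the third by the $l$-th.

Under $\bigwedge^aT_bU\cong\bigwedge^{n-a}T_b^*U\otimes\det T_bU$, contraction becomes multiplication. So the fiber at $b$ of the above term is a multihomogeneous piece of $\bigwedge^\bullet\bigl((T_b^*U)^{\oplus3}\bigr)$, of total degree
$$t+(n-a)+(k-a)=n+k+3t-2p.$$
Up to a sign depending only on the term, the differential is multiplication by the three-form $H$ of Proposition \ref{koszul}. By that proposition, $\Gr_F^p\DR$ is exact in degree $t$ at every point of $U_0$ if $2p>k+3t$. It is then exact in degree $t$ as a complex of sheaves.

Assume $2p>k+3s$. The above applies to all the graded pieces of $F^p\DR$, in all degrees $t\le s$. Hence $F^p\DR$ has no cohomology sheaves in degrees $\le s$ on $U_0$, and the same holds on $U'$. Therefore $\bH^s(U'^{\rm an},F^p\DR)=0$. Now $F^pH^s(U',\bigwedge^k\bV_\bC)$ is the image of the hypercohomology of $F^p$ of the logarithmic de Rham complex on a normal crossing compactification of $U'$. This map factors through $\bH^s(U'^{\rm an},F^p\DR)$, so it is zero.

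Finally, if $p+q=k+s$, then $2p\le k+3s$ means $p-q\le2s$.
\end{proof}

\begin{rema}
Only the conclusion of Proposition \ref{generic} was used. So Theorem \ref{theo1} holds for any polarized algebraic integrable system, compact or not, with generically finite period map and Hodge-generic very general fiber.
\end{rema}

\section{Classes supported on divisors; Proof of Theorem \ref{theo2}}\label{sec3}

We use Saito's mixed Hodge modules \cite{Saito}. For $s\le1$, the group $\IH^s(B,\bigwedge^k\bV)$ injects into $H^s(U_0,\bigwedge^k\bV)$. The first assertion of Theorem \ref{theo2} thus follows from Theorem \ref{theo1}. For the rest of this section we assume $(*)$.

Let $B^\circ\supset U_0$ be an open subset of $B$, with complement of codimension at least two, such that $B^\circ\setminus U_0$ is a disjoint union of smooth irreducible divisors $S$. We may shrink the $S$ freely, so we assume that each one is either contained in $D$ or disjoint from it. Let $j:U_0\to B^\circ$ be the inclusion. The intersection complex of $\bigwedge^k\bV$ on $B^\circ$ is $j_*\bigwedge^k\bV$. The restriction map
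\begin{equation}\label{pure}
\IH^s(B,\textstyle\bigwedge^k\bV)\longrightarrow W_{k+s}H^s(B^\circ,j_*\bigwedge^k\bV)
\end{equation}
is surjective by weights, and injective for $s\le2$ by the cosupport condition. There is an exact sequence of mixed Hodge structures
\begin{equation}\label{gysin}
H^{s-1}(U_0,\textstyle\bigwedge^k\bV)\to\bigoplus_SH^{s-2}(S,R^1j_*\bigwedge^k\bV)\to H^s(B^\circ,j_*\bigwedge^k\bV)\to H^s(U_0,\bigwedge^k\bV).
\end{equation}
On $S$, the variation $R^1j_*\bigwedge^k\bV$ has weights $\ge k+2$. Write $\bM^k(-1)$ for its part of weight $k+2$.

If $S\not\subset D$, put $\bV_S=\bV|_S$. Then $\bM^k=\bigwedge^k\bV_S$, and there are no higher weights.

If $S\subset D$, let $\bV_S$ be the graded piece of weight one of the unipotent part of the limit of $\bV$ along $S$. By \eqref{local}, it has rank $2n-2$. The graded limit of $\bV$ is the sum of $\bV_S$ and a piece of rank two with determinant $\bQ(-1)$. Taking coinvariants of the local monodromy in exterior powers, we get
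\begin{equation}\label{M}
\bM^k=\textstyle\bigwedge^k\bV_S\oplus\bigwedge^{k-2}\bV_S(-1).
\end{equation}
The quotient of $R^1j_*\bigwedge^k\bV$ by $\bM^k(-1)$ is zero if $g$ has finite order. If $g$ is unipotent, it is the tensor product of $\bigwedge^{k-1}\bV_S$ with a rank one variation of type $(2,2)$.

In all cases, $F^{n+1}\bM^k=0$, and $F^{n+2}$ of the quotient is zero.

The class of $\sigma$ in $\IH^1(B,\bV)$ restricts to a class $\sigma_S\in F^2W_2H^1(S,\bV_{S,\bC})$. It is represented by the form obtained by restricting $\sigma$ to $S$ and projecting to $\bV_S$. We view this form as a map $T_S\to\bV_S^{1,0}$.

\begin{lem}\label{rank}
The map $\sigma_S:T_S\to\bV_S^{1,0}$ is injective. In particular, it is bijective if $S\subset D$.
\end{lem}
\begin{proof}
This is clear if $S\not\subset D$. Otherwise, let $z$ be a local equation of $S$. We use the theorem of Matsushita \cite{Matsushita}, in the form recalled in \cite[\S2.1]{Varvak}: $\sigma$ extends to an isomorphism of $T_{B^\circ}$ with $F^1$ of the Deligne extension of $\mathcal V$ with residues in $(-1,0]$.

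In the unipotent case, let $\omega$ be the period of $\sigma$ along the vanishing cycle. It is a holomorphic one-form, and its value on $T_B|_S$ is the component of $\sigma$ in $\Gr^W_2$. A dual period is a nonzero multiple of $(\log z)\,\omega$ plus a holomorphic form. Both periods are closed, so $dz\wedge\omega$ is divisible by $z$.

In the finite order case, $F^1$ of the non-unipotent part is a line. The corresponding period is $z^{-\epsilon}\omega$, with $\omega$ holomorphic and $0<\epsilon<1$. It is closed, so again $dz\wedge\omega$ is divisible by $z$.

In both cases $\omega$ vanishes on $T_S$. So $\sigma$ maps $T_S$ injectively into a subspace which is identified with $\bV_S^{1,0}$.
\end{proof}

The next lemma uses Theorem \ref{theo1} in high degree, even though we are only interested in $\IH^2$.

\begin{lem}\label{string}
Let $\gamma\in H^0(S,\bM^k_\bC)$ have type $(a,k-a)$, with $a\leq n$ and $2a-k>4$. Then the holomorphic form $\sigma_S^{\,n-a}\wedge\gamma$ vanishes identically on $S$.
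\end{lem}
\begin{proof}
Put $e=n-a$, $k'=k+e$ and $p_0=n+e+1$. We first show that
\begin{equation}\label{vanish}
F^{p_0}\IH^{e+2}(B,\textstyle\bigwedge^{k'}\bV)=0.
\end{equation}
By \eqref{perv}, the piece of $\bH^{e+2}(B,P_{k'})$ with first Hodge index $p_0+i$ is
$$H\bigl(\tfrac k2-a+1,\ n-\tfrac k2+i,\ 1-\tfrac k2\bigr).$$
By \eqref{weyl}, it has the same dimension as $H(\frac k2-n-i,\ a-\frac k2-1,\ 1-\frac k2)$. This is the piece of $\bH^{1-i}(B,P_{k-1-i})$ with $p-q=2a-k-2>2$. For $i\ge0$ it vanishes, by \eqref{nosupp} and the case $s\le1$ of Theorem \ref{theo2}. This proves \eqref{vanish}.

Now consider the maps
$$H^e(S,\bM^{k'})(-1)\longrightarrow H^e(S,R^1j_*\textstyle\bigwedge^{k'}\bV)\longrightarrow H^{e+2}(B^\circ,j_*\bigwedge^{k'}\bV).$$
Both are injective on $F^{p_0}$, by strictness. Indeed, the kernel of the first is the image of $H^{e-1}$ of a variation with $F^{n+2}=0$, and this group has $F^{p_0}=0$. The kernel of the second comes from $H^{e+1}(U_0,\bigwedge^{k'}\bV)$, by \eqref{gysin}. This group has $F^{p_0}=0$ by Theorem \ref{theo1}, because
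$$2p_0-k'-3(e+1)=2a-k-1>0.$$

The class $\sigma_S^e\gamma$ lies in $F^{p_0}W_{k'+e+2}$ of the first group. Its image in the last group is zero, by \eqref{pure} and \eqref{vanish}. So the class is zero. Since $F^{n+1}\bM^{k'}=0$, the subcomplex $F^{n+e}$ of the logarithmic de Rham complex of $\bM^{k'}$ begins in degree $e$. By $E_1$-degeneration, $F^{n+e}H^e(S,\bM^{k'})$ is a space of closed logarithmic $e$-forms. Hence the form itself is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Suppose that $\IH^2(B,\bigwedge^k\bV)$ contains a simple Hodge structure $M$ of level greater than $4$. By Theorem \ref{theo1}, $M$ maps to zero in $H^2(U_0,\bigwedge^k\bV)$. By \eqref{pure}, \eqref{gysin} and semisimplicity, $M(1)$ is isomorphic to a sub-Hodge structure $I\subset H^0(S,\bM^k)$, for some $S$.

Assume first that $S\subset D$. By \eqref{M}, there is a nonzero $\gamma\in H^0(S,\bigwedge^l\bV_{S,\bC})$ of type $(a,l-a)$ with $2a-l>4$, where $l=k$ or $k-2$. View $\gamma$ as a section of the second summand of $\bM^{l+2}$. There it has type $(a+1,l+1-a)$, so Lemma \ref{string} gives $\sigma_S^{\,n-1-a}\wedge\gamma=0$. By Lemma \ref{rank}, $\sigma_S$ is an isomorphism onto the $(n-1)$-dimensional space $\bV_S^{1,0}$. The pairing of $\bigwedge^{n-1-a}\bV_S^{1,0}$ with $\bigwedge^a\bV_S^{1,0}$ is perfect, so $\gamma=0$. This is a contradiction.

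Assume now that $S\not\subset D$. Fix $b\in S$, and view $I$ as a sub-Hodge structure of $\bigwedge^k\bV_b$. Let $y\in\bV_b^{0,1}$ span the line $\psi$-orthogonal to the hyperplane $\sigma(T_bS)\subset\bV_b^{1,0}$. Let $\iota_y$ be contraction with $\psi(y,\cdot)$. Let $I^+=I^{a,k-a}$ be the nonzero Hodge piece with $a$ maximal, and let $I^-$ be its conjugate.

Let $\gamma\in I^+$. By Lemma \ref{string}, its product with every element of $\bigwedge^{n-a}\sigma(T_bS)$ is zero. In a basis of $\bV_b^{1,0}$ adapted to the hyperplane, this says that $\iota_y\gamma=0$. The same applies to $\theta\wedge\gamma$, where $\theta\in\bigwedge^2\bV$ is the flat tensor dual to $\psi$. As $\iota_y\theta=\pm y$, we also get $y\wedge\gamma=0$. Thus $I^+$ is contained in
$$J=\{\gamma\in I_\bC:\ \iota_y\gamma=0,\ y\wedge\gamma=0\}.$$

Let $\mathfrak m=\mathfrak m^{1,-1}\oplus\mathfrak m^{0,0}\oplus\mathfrak m^{-1,1}$ be the complex Lie algebra of the Hodge group of $\bV_b$. The summand $\mathfrak m^{-1,1}$ kills $y$ and preserves $\psi$, so it preserves $J$. The other two summands preserve $I^+$. By the Poincar\'e--Birkhoff--Witt theorem, the $\mathfrak m$-module $J'$ generated by $I^+$ is contained in $J$.

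On the other hand, $\mathfrak m$ acts on $I_\bC$ through the Lie algebra of the Hodge group of $M\subset H^*(X,\bQ)$. This is a quotient of $\mathfrak{so}(T)_\bC$, in which $h_1$ is conjugate to $-h_1$ because $\dim T\ge3$. So the eigenvalues of $h_1$ on $J'$ are symmetric about zero, with multiplicities. It follows that $I^-\subset J'\subset J$. Conjugating, we find $\iota_{\bar y}\gamma=0$ for $\gamma\in I^+$. Then
$$\psi(\bar y,y)\,\gamma=\iota_{\bar y}(y\wedge\gamma)+y\wedge\iota_{\bar y}\gamma=0 .$$
Since $\psi(\bar y,y)\ne0$, we get $I^+=0$, a contradiction.
\end{proof}

\section{Application: Type II degenerations}\label{sec4}

Write $V_\mu$ for the irreducible $\mathfrak g_\bC$-module of highest weight $\mu=(\mu_0,\mu_1,\mu_2,\dots)$. As $b_2\ge5$, we have $\mu_0\ge\mu_1\ge\mu_2\ge0$. The modules occurring in $H^*(X,\bC)$ depend only on the deformation class. By \cite{GKLR}, Nagai's conjecture amounts to the inequality $\mu_0+\mu_1+\mu_2\le n$ for those occurring in the even cohomology.

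\begin{coro}\label{corogeneric}
Let $f$ be as in Theorem \ref{theo1}. Suppose that $V_\mu\subset H^*(X,\bC)$ has $\mu_0+\mu_1+\mu_2>n$. Put $s=n-\mu_0-\mu_1$ and $k=n-\mu_0+\mu_1$. Then:
\begin{itemize}
\item[(i)] $\bH^s(B,P_k)$ contains a simple Hodge structure of level greater than $2s$, and every such Hodge structure restricts to zero over $U_0$;
\item[(ii)] if $f$ satisfies $(*)$, then $s\ge3$.
\end{itemize}
\end{coro}
\begin{proof}
By \eqref{weyl}, the space $H(-\mu_0,\mu_2,-\mu_1)$ is nonzero. By \eqref{perv}, it is the piece of $\bH^s(B,P_k)$ with $p-q=2\mu_2>2s$. So (i) follows from Theorem \ref{theo1}, and (ii) from \eqref{nosupp} and Theorem \ref{theo2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
Lagrangian fibrations over $\bP^n$ are flat, and integrality of the fibers is an open condition in a proper flat family. So $(*)$ holds for a very general deformation of the given fibration, and Corollary \ref{corogeneric}(ii) applies.

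The logarithm $N$ of the monodromy on the whole cohomology is the element of $\mathfrak{so}(H^2)\subset\mathfrak g$ given by $N_2$ (see \cite{Soldatenkov,GKLR}). In Type II, $N_2$ has rank two and square zero. So it belongs to an $\mathfrak{sl}_2$-triple whose semisimple element is conjugate to $h_1+h_2$ in $\mathfrak{so}(H^2)_\bC$. Consequently, $\nilp(N_{2k})-1$ is the maximum of $\lambda_1+\lambda_2$ over the weights $\lambda$ with $\lambda_0=k-n$. It is at least $k$, as the class $\sigma^k$ shows.

Let $\lambda$ be such a weight, occurring in $V_\mu$. It lies in the convex hull of the Weyl orbit of $\mu$. Hence
$$|\lambda_0|+|\lambda_1|+|\lambda_2|\le\mu_0+\mu_1+\mu_2,\qquad |\lambda_0|+|\lambda_i|\le\mu_0+\mu_1\quad(i=1,2).$$
If $\mu_0+\mu_1+\mu_2\le n$, the first inequality gives $\lambda_1+\lambda_2\le k$. Otherwise $\mu_0+\mu_1\le n-3$, and the second gives $\lambda_1+\lambda_2\le 2k-6$. This proves the bound.

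In the latter case, the $\mu_i$ are integers because $\lambda_0$ is, and $\mu_2>s\ge3$. So $n=s+\mu_0+\mu_1\ge3+4+4=11$. This case therefore does not occur when $2n\le20$.
\end{proof}

\appendix
\section{The Koszul complex of a cubic form}\label{app}

Let $c=(c_{ijl})$ be a symmetric trilinear form on $\bC^n$. Let $E$ be the sum of three copies of $(\bC^n)^*$, with bases $(x_i)$, $(y_j)$, $(z_l)$. Put
$$H=\sum_{i,j,l}c_{ijl}\,x_i\wedge y_j\wedge z_l\in\textstyle\bigwedge^3E.$$

\begin{prop}\label{koszul}
If $c$ is nonsingular, the complex $(\bigwedge^\bullet E,\,H\wedge\cdot\,)$ is exact at $\bigwedge^dE$ for all $d<n$.
\end{prop}

The range is sharp, since $x_1\wedge\dots\wedge x_n$ is closed and not exact.

Declare the basis of $E$ orthonormal and rename it $(e_a)$. We identify a form with the operator of left multiplication by it, and write $^*$ for adjoints. For a set of indices $I$, let $\iota_I=e_I^*$ be the corresponding contraction. We need the following case of Wick's formula.

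\begin{lem}\label{wick}
For $G,H\in\bigwedge^rE$ we have $G^*H=\sum_I(-1)^{r-|I|}(\iota_IH)(\iota_IG)^*$ as operators on $\bigwedge^\bullet E$.
\end{lem}
\begin{proof}
By sesquilinearity, we may take $G=e_Ce_A$ and $H=e_Ce_{A'}$, with $A,A',C$ disjoint and $|A|=|A'|$. We have
$$e_C^*e_C=\prod_{a\in C}(1-e_ae_a^*)=\sum_{J\subset C}(-1)^{|J|}e_Je_J^*.$$
Operators involving distinct indices anticommute, so
$$G^*H=(-1)^{|A|}e_{A'}(e_C^*e_C)e_A^*=\sum_{J\subset C}(-1)^{|A|+|J|}(e_Je_{A'})(e_Je_A)^*.$$
Only the subsets $I\subset C$ contribute to the sum in the statement. For $I=C\setminus J$, we have $\iota_IH=\pm e_Je_{A'}$ and $\iota_IG=\pm e_Je_A$, with the same sign, and $r-|I|=|A|+|J|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{koszul}]
A nonsingular cubic form has closed $\mathrm{SL}_n$-orbit \cite[Prop.~4.2]{GIT}. After a change of basis, we may therefore assume that $c$ has minimal norm in its orbit. The derivative of the norm along every traceless Hermitian matrix then vanishes. So the Hermitian matrix
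$$\rho_{ii'}=\sum_{j,l}c_{ijl}\,\overline{c_{i'jl}}$$
is scalar. Its trace is $|H|^2$, so $\rho=|H|^2/n$.

Apply Lemma \ref{wick} with $G=H$ and $r=3$, and group the terms according to $|I|$:
$$H^*H+HH^*=\sum_{|I|=1}(\iota_IH)(\iota_IH)^*-\sum_{|I|=2}(\iota_IH)(\iota_IH)^*+|H|^2.$$
The first sum is positive semidefinite. In the second sum the $\iota_IH$ are vectors of $E$, so this sum is the derivation of $\bigwedge^\bullet E$ extending an endomorphism of $E$. That endomorphism is block diagonal, with three blocks equal to $\rho$. So the second sum acts on $\bigwedge^dE$ as $d\,|H|^2/n$. Hence
$$|H\wedge\alpha|^2+|H^*\alpha|^2\ \ge\ \Bigl(1-\frac dn\Bigr)|H|^2|\alpha|^2\qquad\bigl(\alpha\in\textstyle\bigwedge^dE\bigr).$$
For $d<n$, a closed element orthogonal to the exact ones is therefore zero.
\end{proof}

\end{document}
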